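# The exact solvability threshold for the stochastic heat equation with Lévy white noise in dimension d ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\frac12\Delta u+\beta u\xi$ in dimension $d\ge3$, where $\xi$ is a Lévy space-time white noise with positive jumps. We find the exact critical coupling for the existence of a solution. It is given by the limiting norm of an explicit Hankel operator, and it can be finite and positive. We deduce a necessary and sufficient condition for solvability with all Lipschitz nonlinearities and jumps of both signs. We also locate a phase transition for the marginal stable noise, and obtain the exact weak-coupling asymptotics of the logarithms of the moment Lyapunov exponents.

## 1. Introduction

Løkka, Øksendal and Proske [LØP] built a white noise calculus for Lévy-driven SPDEs in any dimension, with multiplicative noise as a main motivation. Their solutions are stochastic distributions. For their example, the Poisson equation, they asked when the solution is an integrable random variable. We answer this question for the multiplicative heat equation, apart from one critical value of the coupling.

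Throughout, $d\ge3$ and
$$\alpha=\tfrac2d,\quad p=1+\alpha,\quad \rho(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}1_{t>0},\quad c_d=\int\rho(1,x)^pdx=\frac{p^{-d/2}}{2\pi}.$$
Let $\omega$ be a Poisson process of atoms $(t,x,z)$ with intensity $dt\,dx\,\lambda(dz)$. Let $\tilde\omega$ be its compensation and $\xi=\int z\,\tilde\omega(\cdot,dz)$. We assume that $\int |z|^2\wedge|z|^q\,d\lambda<\infty$ for all $q\in(1,p)$. Heavier large jumps are treated in Remark 10.

For $1\le q<p$ and bounded $u_0$, an *$L^q$-solution* of
$$\partial_tu=\tfrac12\Delta u+\sigma(u)\xi\tag{1}$$
is a predictable field with $\sup_{t\le T,x}E|u(t,x)|^q<\infty$ for all $T$ and
$$u(t,x)=(\rho(t)*u_0)(x)+\int_0^t\!\!\int\rho(t-s,x-y)\sigma(u(s,y))\,\xi(ds,dy).$$
The Itô integral, as a function of its upper limit, is required to be a martingale on $[0,t]$.

For $\sigma(u)=\beta u$, let $u^a$ be the solution obtained when $\lambda$ is restricted to $|z|\ge a$. If the jumps are positive, then $u^a(t,x)=\int u_0(y)Z^a(0,y;t,x)dy$ (see [BL]), where
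$$Z^a(s,y;t,x)=e^{-\beta(t-s)\int_{z\ge a}z\,d\lambda}\sum_\chi\prod_{i=1}^n\beta z_i\prod_{i=0}^n\rho(t_{i+1}-t_i,x_{i+1}-x_i).\tag{2}$$
The sum is over *chains* $\chi$, meaning sets of $n\ge0$ atoms with $s<t_1<\dots<t_n<t$ and $z_i\ge a$. The endpoints are $(t_0,x_0)=(s,y)$ and $(t_{n+1},x_{n+1})=(t,x)$. We write $Z^a(t,x)=Z^a(0,0;t,x)$.

### Previous results

Saint Loubert Bié [SLB] solved (1) for Lipschitz $\sigma$ when $\int|z|^qd\lambda<\infty$ for some $q\in(1,p)$. Chong [C] relaxed the condition on large jumps.

For the linear equation with positive jumps, Berger and Lacoin [BL] showed that $Z^a\to0$ if $\int_0^1z^pd\lambda=\infty$. The strongest results are due to Berger, Chong and Lacoin [BCL]. Their existence conditions are optimal for $d=1,2$. For $d\ge3$ they proved existence when
$$\int_0^1z^p|\log z|\,\lambda(dz)<\infty,\tag{3}$$
and degeneracy under a divergence condition that leaves a gap of iterated-logarithmic order. None of these conditions depends on $\beta$. For light-tailed noise, they also determined the moment Lyapunov exponents to the precision $\exp(-\beta^{-p+o(1)})$.

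### New results

Suppose the jumps are positive. Let $\mu$ be the image of $c_dz^p\lambda(dz)$ under $j=-\alpha\log z$, and put
$$h(x)=\mu([x,\infty))=c_d\int_{z\le e^{-x/\alpha}}z^p\lambda(dz).$$
Let $H_L=H_L(\mu)$ be the Hankel operator on $L^2(0,\infty)$ with kernel $h(L+x+y)$. Its norm, possibly infinite, is nonincreasing in $L$. Define
$$\Lambda=\lim_{L\to\infty}\|H_L\|,\qquad \beta_c=\Lambda^{-1/p}\in[0,\infty].$$
For jumps of any sign, define
$$\kappa=\limsup_{\varepsilon\downarrow0}\ \log(1/\varepsilon)\int_{|z|\le\varepsilon}|z|^p\lambda(dz).$$

**Theorem 1 (exact threshold).** Let the jumps be positive and $\sigma(u)=\beta u$ with $\beta>0$.

1. If $\beta<\beta_c$, then $Z^a(t,x)$ converges in $L^q$ for every $q<p$. For every bounded $u_0$, (1) has a unique $L^1$-solution, and it is an $L^q$-solution for every $q<p$.
2. If $\beta>\beta_c$, then $Z^a(t,x)\to0$ almost surely, and $\int_K|u^a(t,x)|dx\to0$ in probability for compact $K$ and $t>0$. There is no $L^1$-solution with $u_0\ge0$ unless $u_0=0$ a.e.
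3. We have $dp^{d/2}/\kappa\le\beta_c^p\le2\pi dp^{d/2}/\kappa$. If the limsup defining $\kappa$ is a limit, then
$$\beta_c^{\,p}=\frac{d\,(1+2/d)^{d/2}}{\kappa}.$$

For example, $\lambda(dz)=z^{-1-p}|\log z|^{-2}1_{z<1/2}dz$ has $\beta_c=(dp^{d/2})^{1/p}$. Thus existence itself, even for arbitrarily short times, has a phase transition in $\beta$. In particular, (3) is not necessary.

**Theorem 2 (nonlinear equations, signed jumps).** Fix $q\in(1,p)$. Equation (1) has an $L^q$-solution for every Lipschitz $\sigma$ and every bounded $u_0$ if and only if $\kappa=0$.

Let $\zeta=1.875\ldots$ be the least positive root of $\cos\zeta\cosh\zeta=-1$.

**Theorem 3 (marginal stable noise).** Let $\lambda(dz)=z^{-1-p}1_{z>0}dz$, $u_0\equiv1$ and $\beta^p=b/\log^2(1/a)$. Put $b_c=\pi d\,p^{d/2}\zeta^2$, fix $t>0$, and let $a\to0$.

1. If $b<b_c$, then $u^a(t,x)\to1$ in $L^q$ for all $q<p$.
2. If $b>b_c$, then $u^a(t,x)$ and its integrals over compact sets tend to $0$ in probability.

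This is a counterpart, in all dimensions $d\ge3$, of the transition found in [CSZ] for Gaussian noise in $d=2$.

**Theorem 4 (Lyapunov exponents).** For positive jumps, $\sigma(u)=\beta u$ and $u_0\equiv1$, let $\gamma_\beta(q)=\lim_{t\to\infty}t^{-1}\log E\,u(t,x)^q$. Fix $q\in(0,p)\setminus\{1\}$.

1. If $\beta_c>0$ and $m_p=\int z^pd\lambda\in(0,\infty)$, then $\lim_{\beta\to0}\beta^p\log|\gamma_\beta(q)|=-\pi^2p^{d/2}/m_p$.
2. If $\lambda(dz)=z^{-1-p}1_{z\ge1}dz$, then $\lim_{\beta\to0}\beta^{p/2}\log|\gamma_\beta(q)|=-2\zeta\,(\pi p^{d/2}/d)^{1/2}$.

Part 2 concerns the continuum version of the marginal lattice polymer. There, Viveros [V] proved that the free energy has size at least $C\exp(-c\beta^{-2p})$.

We do not decide the cases $\beta=\beta_c$ and $b=b_c$, and we make no uniqueness claim for nonlinear $\sigma$.

### Method

Nearby atoms act as one heavier atom. In logarithmic coordinates, their merging follows the Derrida–Retaux equation [DR]. That equation coincides with Simon's $A$-equation from inverse spectral theory [Si], whose solvability is a Gelfand–Levitan positivity condition [R]. This suggested the Hankel operator. The proofs do not use that theory: it is replaced by an elementary volume identity, Lemma 6.

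We also use size-biasing as in [Bi, BL], a variant of the perturb-and-maximize bound of [HJ], many-body changes of measure in the spirit of [BCL], and coarse-graining as in [La].

## 2. Preliminaries

For positive jumps and a probability measure $\nu$, write $Z^a_\nu(t)=\iint\nu(dy)Z^a(0,y;t,x)dx$. By time reversal, this has the law of $\int u^a(t,x)\nu(dx)$ when $u_0\equiv1$. The following facts come directly from (2) and the Mecke formula [LP].

**(F1)** $Z^a$ satisfies the Chapman–Kolmogorov identity, and $EZ^a=\rho$. Averaging over an independent Poisson part of the noise gives the kernel (2) of the remaining part. In particular, $Z^a$ is a martingale as $a\downarrow0$.

**(F2)** The law of $Z^a(t,x)/\rho(t,x)$ does not depend on $x$. This follows by applying the shear $(s,y)\mapsto(s,y+sx/t)$.

**(F3)** Take $\beta=1$. Let $B$ be a Brownian motion with initial law $\nu$. Let $\hat\omega=\{(t_i,B_{t_i},z_i)\}$, where $(t_i,z_i)$ is Poisson on $[0,1]\times[a,\infty)$ with intensity $dt\,z\lambda(dz)$. These objects are independent of $\omega$, and we call $\hat\omega$ the *spine*. For $F\ge0$,
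$$E\iint\nu(dy)Z^a(0,y;1,x)F(\omega,x)\,dx=E\,F(\omega\cup\hat\omega,B_1).$$

**(F4)** Diffusive scaling turns the model with coupling $\beta$ at time $T$ into a model with coupling $1$ at time $1$. Jump sizes are multiplied by $\beta T^{-d/2}$ and the intensity by $T^{1+d/2}$. Hence $h$ becomes
$$\beta^ph(\,\cdot-\log T+\alpha\log\beta).\tag{4}$$

We also need a closure property of Itô integrals, valid for signed jumps.

**(F5)** Suppose predictable integrands $g_n$ converge a.e. to $g$, and the martingales $\int g_nd\tilde\omega$ have terminal values that are Cauchy in $L^q$, $q>1$. Then their limit is the martingale $\int g\,d\tilde\omega$. Indeed, the Burkholder–Davis–Gundy (BDG) and Doob inequalities give $\|\int g\,d\tilde\omega\|_q\asymp\|(\int g^2d\omega)^{1/2}\|_q$, and Fatou's lemma applies to the right side.

**Lemma 5.** Let $\sigma(u)=\beta u$, with jumps of any sign. Every $L^1$-solution satisfies $E[u(t,x)\mid\mathcal G_a]=u^a(t,x)$, where $\mathcal G_a$ is generated by the atoms with $|z|\ge a$.

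*Proof.* Let $-1\le\phi(s,y,z)\le0$ vanish for $|z|<a$ and outside a bounded space-time set. Its stochastic exponential $\mathcal E$ is a bounded martingale. By integration by parts, $v(t,x)=E[u(t,x)\mathcal E_\infty]$ is a mild solution of
$$\partial_tv=\tfrac12\Delta v+\beta v\int z\phi(t,x,z)\lambda(dz),\qquad v(0)=u_0,$$
and it is bounded on finite time intervals. The potential is bounded, so this solution is unique. The same equation holds with $u^a$ in place of $u$. The variables $\mathcal E_\infty$ separate the elements of $L^1(\mathcal G_a)$, because Laplace functionals determine finite measures on configurations. ∎

The function $v$ is the $\mathcal S$-transform of the Wick equation, in the sense of [LØP, Remark 3.3]. Theorem 1 therefore decides when this transform belongs to an integrable random variable.

## 3. Clusters and Hankel operators

A *word* of length $n$ is a sequence of reals $(j_1,\ell_1,j_2,\dots,\ell_{n-1},j_n)$ with distinct $\ell_i$. Its *depth* is
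$$J=\sum j_i-\sum\ell_i.$$
A word of length one is a *cluster*. A longer word is a cluster if cutting it at its smallest $\ell_i$ gives two clusters whose depths satisfy $J',J''\le\ell_i$. In that case $J=J'+J''-\ell_i\le\min(J',J'')$.

A *subword* is obtained by keeping a nonempty set of the $j_i$ and, between consecutive kept letters, the smallest intervening $\ell$. Induction on the cuts shows that every cluster has the following properties.

**(C1)** Every subword has depth at least $J$. In particular, $J\le\min j_i$.

**(C2)** $J\le\ell_i\le2\max_kj_k-J$ for all $i$. If $n\ge2$, then $\max\ell_i\ge\max j_i$.

Given a measure $\mu$, let $M_n=\prod\mu(dj_i)\prod d\ell_i$. Below, $x_0=x_n=0$.

**Lemma 6.** For each $j\in\mathbb R^n$, the sets
$$\{\ell:(j,\ell)\text{ is a cluster and }J\ge0\}\quad\text{and}\quad\{x\in\mathbb R_+^{n-1}:x_{i-1}+x_i\le j_i\text{ for }1\le i\le n\}$$
have equal volume. Consequently,
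$$M_n(\text{clusters with }J\ge L)=K_n(L):=\int_{\mathbb R_+^{n-1}}\prod_{i=1}^nh(L+x_{i-1}+x_i)\,dx.\tag{5}$$

*Proof.* Let $N\ge\max j_i$. Let $V(j;N)$ be the volume of the first set under the extra constraints $\ell_i\le N$. Let $W(j;N)$ be the volume of the second under the extra constraints $j_i+|x_i-x_{i-1}|\le N$. It suffices to prove $V=W$ and let $N\to\infty$.

For $n=1$ both equal $1_{j_1\ge0}$. For $n=2$ both equal $\min(j_1,j_2,N-j_1,N-j_2)_+$. For $n\ge3$ we show that both satisfy
$$F(j;N)=\sum_{i=1}^{n-1}\int_{\max j}^NF(j^{i,u};u)\,du,\tag{6}$$
where $j^{i,u}$ is obtained by replacing the pair $j_i,j_{i+1}$ with the single entry $j_i+j_{i+1}-u$.

For $V$, let $u=\ell_i$ be the largest $\ell$. By (C2), $u\ge\max j$. The recursive cutting eventually isolates $(j_i,u,j_{i+1})$. So, given $u\ge\max j$, the word is a cluster exactly when the contracted word is. Their depths agree, which proves (6).

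For $W$, let $u=\max_i(j_i+|x_i-x_{i-1}|)$. Outside a null set, exactly one step attains this maximum. It is an upward step arriving at some $x_i$, or a downward step leaving some $x_i$, with $1\le i\le n-1$. Replace the coordinate $x_i$ by $u$; the Jacobian is one. Put
$$X=u-j_i,\qquad X'=u-j_{i+1},\qquad D=x_{i+1}-x_{i-1}.$$

In the upward case $x_i=x_{i-1}+X$. The constraints $x_i+x_{i+1}\le j_{i+1}$ and $|x_{i+1}-x_i|\le X'$ become
$$x_{i-1}+x_{i+1}\le j_i+j_{i+1}-u,\qquad X-X'\le D\le X+X'.$$
They imply $2x_i\le u$, which is the constraint $x_{i-1}+x_i\le j_i$. The constraint $x_i\ge0$ is automatic.

In the downward case $x_i=x_{i+1}+X'$. By symmetry we obtain the same first inequality, together with $-X-X'\le D\le X-X'$.

The two ranges of $D$ join to give $|D|\le u-(j_i+j_{i+1}-u)$. These are exactly the constraints defining $W(j^{i,u};u)$. This proves (6), and $V=W$ follows by induction.

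Integrating in $j$ gives (5) for $L=0$. Adding $L$ to all $j_i$ and $\ell_i$ preserves clusters and adds $L$ to the depth, which gives the general case. ∎

**Lemma 7.** Let $\psi(j)=1\wedge e^{\varepsilon j}$ with $\varepsilon>0$. Suppose $\|H_0(\mu)\|\le\vartheta<1$ and $\delta:=\int\psi\,d\mu\le\varepsilon(1-\vartheta)/20$. Then
$$\Sigma(\mu):=\sum_{n\ge1}\int_{\text{clusters with all }\ell_i\ge0}\psi(J)\,dM_n\le\frac{10\delta}{1-\vartheta}.$$

*Proof.* Testing $H_0$ on $1_{[0,x/2]}$ gives $h(x)\le2/x$. Since also $h\le h(0)$ on $\mathbb R_+$, we have $\|h\|_{L^2(\mathbb R_+)}^2\le4h(0)\le4\delta$. For $n\ge2$,
$$K_n(0)=\langle h,H_0^{n-2}h\rangle\le4\delta\vartheta^{n-2}.$$
So single letters and clusters with $J\ge0$ together contribute at most $b=5\delta/(1-\vartheta)$.

Cut any other cluster at its smallest $\ell$. Then $\ell\ge\max(0,J',J'',J'+J'')=J'_++J''_+$, and
$$\int_{J'_++J''_+}^\infty e^{\varepsilon(J'+J''-\ell)}d\ell=\varepsilon^{-1}\psi(J')\psi(J'').$$
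The partial sums therefore satisfy $\Sigma_n\le b+\Sigma_{n-1}^2/\varepsilon$. Since $4b\le\varepsilon$, induction gives $\Sigma_n\le2b$. ∎

## 4. Below the threshold

In Sections 4 and 5, the jumps are positive and $\beta=1$. A sequence of Lévy measures $\lambda_k$ has associated measures $\mu_k$ and kernels $Z_k^a$.

**Proposition 8.** Suppose $\limsup_k\|H_0(\mu_k)\|<1$ and $\int z^p\wedge z^q\,d\lambda_k\to0$ for every $q\in(1,p)$. Then, for every $q\in(1,p)$,
$$\sup_{a>0,\ t\le1,\ x}\ \big\|Z_k^a(t,x)/\rho(t,x)-1\big\|_q\to0.$$

*Proof.* Truncation, and scaling by $T\le1$, decrease both quantities in the hypothesis. So we may take $t=1$ and assume that each $\lambda_k$ is already truncated. The spine is then finite. We drop $a$ and $k$ from the notation.

Choose $s\in(1,1/\alpha)$ close to $1$, and then $\varepsilon>0$ small. Put
$$\eta=1-\varepsilon,\qquad\theta=\alpha\eta,\qquad c=\Big(\int\rho(1,x)^{1+\theta s}dx\Big)^{1/s}\le1.$$

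*Step 1: reduction to the spine.* For a chain $\chi$ of $n$ spine atoms, let $\Delta_0,\dots,\Delta_n$ be its time gaps in $[0,1]$. Averaging $Z(1,B_1)(\omega\cup\hat\omega)$ over $\omega$ cancels the exponential in (2) and gives
$$S=\sum_{\chi\subset\hat\omega}\prod_{i=1}^nz_i\prod_{i=0}^n\rho(\Delta_i,B_{t_{i+1}}-B_{t_i}).$$
By (F2), (F3) and Jensen's inequality,
$$E[(Z/\rho)^{1+\theta}]\int\rho(1,x)^{1+\theta}dx\le ES^\theta.\tag{7}$$
We have $\theta s\le1$ and $E\rho(t,B_t)^{\theta s}=(ct^{-\eta})^s$. Averaging over $B$ and using subadditivity gives
$$E_BS^\theta\le(E_BS^{\theta s})^{1/s}\le\Big(\sum_\chi v(\chi)^s\Big)^{1/s},\qquad v(\chi)=c^{n+1}\prod z_i^\theta\prod\Delta_i^{-\eta}.$$

*Step 2: replacing the sum by a maximum.* Let $U>0$ have distribution function $(1+y^{-s})^{1/s-1}$, the derivative of $(1+y^s)^{1/s}$. Then
$$E\max(y,y'U)=(y^s+y'^s)^{1/s}\qquad(y,y'\ge0).$$
In particular $EU=1$, and $U$ has all moments of order below $s$.

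Attach independent copies $U_i$ to the spine atoms. Then
$$\Big(\sum_\chi v(\chi)^s\Big)^{1/s}\le E_U\max_\chi v(\chi)\prod_{i\in\chi}U_i.$$
This follows by induction on the number of atoms. Split the sum according to whether the last atom belongs to $\chi$, apply the identity above, and use that a maximum of expectations is at most the expectation of the maximum. Therefore
$$ES^\theta\le c\,E\max_\chi W(\chi)^\eta,\qquad W(\chi)=\frac{\prod_{i=1}^nr_i}{\prod_{i=0}^n\Delta_i},\qquad r_i=(cU_i)^{1/\eta}z_i^\alpha.\tag{8}$$

*Step 3: a maximizing chain consists of clusters.* Put $r_i'=2(1\vee U_i)^{1/\eta}z_i^\alpha$, so that $r_i'\ge\max(2r_i,z_i^\alpha)$. For a block $I$ of consecutive atoms of $\chi$, let $R(I)$ be $\prod_Ir_i$ divided by the product of the internal gaps of $I$. Define $R'(I)$ in the same way using $r_i'$. Call $I$ *isolated* if its internal gaps are all smaller than both adjacent gaps $\Delta_-,\Delta_+$.

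Let $\chi$ maximize $W$, and let $I$ be isolated. Deleting $I$ merges $|I|+1$ gaps into one of length at most $(|I|+1)\max(\Delta_-,\Delta_+)$. The deletion cannot increase $W$, so
$$\min(\Delta_-,\Delta_+)\le(|I|+1)R(I)\le R'(I).\tag{9}$$

Encode a block by $j_i=-\log r_i'$ and $\ell_i=-\log\Delta_i\ge0$. Its depth is $J=-\log R'(I)$. Cutting an isolated block at its largest gap produces two isolated blocks, and that gap is the smaller adjacent gap of each. Thus (9) shows inductively that every isolated block is a cluster.

Now cut $\chi$ at its largest gap. Cut its left part further at the left-to-right record gaps, and its right part at the right-to-left record gaps. Each resulting piece consists of an isolated block $I$ and its smaller adjacent gap $\Delta_I$. By (9), $\Delta_I\le R'(I)\wedge1$. The largest gap is at least $1/(n+1)$, and
$$n+1\le\prod_I(|I|+1)\le\prod_I\varepsilon^{-1}(1+\varepsilon)^{|I|}.$$
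Hence
$$W(\chi)^\eta\le\prod_I\varepsilon^{-1}(1+\varepsilon)^{|I|}\big(R(I)/\Delta_I\big)^\eta.\tag{10}$$

*Step 4: summation.* Bound the maximum in (8) by the sum of (10) over all chains having the structure just described. Apply the Mecke formula, using all gaps except the largest as coordinates, and discard the constraints between different pieces. For one piece,
$$\int_0^{R'\wedge1}(R/\Delta)^\eta d\Delta=\varepsilon^{-1}R^\eta R'^{\,\varepsilon}\psi(J)=\varepsilon^{-1}\psi(J)\,\frac{\prod_Ir_i^\eta r_i'^{\,\varepsilon}}{\prod_{\rm internal}\Delta_i}.$$
Let $\mu'$ be the image of $(1+\varepsilon)r^\eta r'^{\,\varepsilon}z\,\lambda(dz)P(dU)$ under $j=-\log r'$. The total integral for one piece is at most $Q=\varepsilon^{-2}\Sigma(\mu')$. Summing over the numbers of left and right pieces gives, when $Q<1$,
$$E\max_\chi W(\chi)^\eta\le(1-Q)^{-2}.\tag{11}$$

Since $r'\ge z^\alpha$, every nondecreasing $f\ge0$ satisfies $\int f\,d\mu'\le\Gamma\int f\,d\mu$, where
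$$\Gamma=(1+\varepsilon)2^\varepsilon\frac c{c_d}\,E[U(1\vee U)^{\varepsilon/\eta}].$$
We have $\Gamma\to1$ as $\varepsilon\downarrow0$ and then $s\downarrow1$. So we can arrange that $\limsup_k\|H_0(\mu_k')\|<1$. Also,
$$\int\psi\,d\mu_k'\le\Gamma c_d\int z^p\wedge z^{1+\theta}d\lambda_k\to0.$$
Lemma 7 now gives $Q\to0$ as $k\to\infty$. By (7), (8) and (11),
$$\limsup_kE(Z_k/\rho)^{1+\theta}\le c\Big/\!\int\rho(1,x)^{1+\theta}dx.$$
As $\varepsilon\downarrow0$ and then $s\downarrow1$, the right side tends to $1$ and $1+\theta$ tends to $p$. Thus $\limsup_k\|Z_k/\rho\|_q\le1$ for all $q<p$. Since $E[Z_k/\rho]=1$, uniform convexity of $L^q$ completes the proof. ∎

## 5. Above the threshold

**Proposition 9.** Let $A,\vartheta>1$ and $L_k\to\infty$. Suppose $\mu_k\ge\mu_k'$, where $\mu_k'$ is supported in $[L_k,AL_k]$, has mass at most $1$, and satisfies $\|H_{L_k}(\mu_k')\|\ge\vartheta$. Then
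$$E\,Z^a_{k,\nu}(1)^{1/2}\to0,$$
uniformly over $a\le e^{-AL_k/\alpha}$ and probability measures $\nu$ on $[0,1]^d$.

*Proof.* By (F1) and Jensen's inequality, we may assume $\mu_k=\mu_k'$. We drop $k$, and constants depend only on $d,A,\vartheta$. We construct a type of chain that is unlikely to occur in $\omega$ but likely to occur on the spine.

*Step 1: choice of chains.* Choose $G$ so that $c_G=\int_{|g|\le G}\rho(1,g)^pdg$ satisfies $\vartheta c_G/c_d>1$. Let $n$ be the least even integer with $(\vartheta c_G/c_d)^n\ge L^5$. Then $n=O(\log L)$.

Since $h$ is nonincreasing and vanishes beyond $AL$,
$$\vartheta^n\le\operatorname{Tr}H_L^n\le AL\,K_n(L).$$
By (5) and (C1), there is $J_0\in[L,AL]$ such that the clusters with depth in $[J_0,J_0+1]$ have $M_n$-mass at least $\vartheta^n/(AL)^2$. The measure $M_n$ has no atoms. For large $L$ we can therefore choose a set $\mathcal D$ of these clusters with
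$$c_d^{-1}(c_G/c_d)^{n-1}M_n(\mathcal D)=L^2.$$
Put $\tau=(J_0+\log L)/(n-1)$, so that $L/n\le\tau\le2AL$.

For a chain of $n$ atoms, write
$$\Delta_i=t_{i+1}-t_i,\quad y_i=x_{i+1}-x_i=\sqrt{\Delta_i}\,g_i,\quad j_i=-\alpha\log z_i,\quad\ell_i=\alpha\log\rho(\Delta_i,y_i).$$
Call the chain *marked* if $t_1\le\frac12$, all $|g_i|\le G$, and $(j,\ell-\tau)\in\mathcal D$, where $\tau$ is subtracted from every $\ell_i$.

By (C1), (C2) and the identity $\Delta_i=\rho(1,g_i)^\alpha e^{-\ell_i}$, a marked chain has these properties:

- **(a)** $\Delta_i\asymp e^{-\ell_i}$ and $e^{-CL}\le\Delta_i\le e^{-L}$.
- **(b)** Its weight $w=\prod_{i\le n}z_i\prod_{i<n}\rho(\Delta_i,y_i)$ satisfies $w^\alpha=e^{-J(j,\ell)}\in[L/e,L]$.
- **(c)** Every proper subword of $(j,\ell)$ has depth at least $J(j,\ell)+\tau$.

Let $d\Pi=\prod\lambda(dz_i)\prod d\Delta_i\,dy_i$, restricted to the shapes of marked chains. The change of variables $\rho(\Delta,y)^pd\Delta\,dy=\rho(1,g)^pdg\,d\ell$ gives
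$$\int w^pd\Pi=L^2.\tag{12}$$

*Step 2: marked chains are rare in $\omega$.* Let $\mathcal A$ be the event that there is a marked chain with $|x_1|\le\log L$. By (b) and (12),
$$P(\mathcal A)\le C(\log L)^d\int d\Pi\le C(\log L)^dL^{2-p/\alpha}=C(\log L)^dL^{1-d/2}\to0.$$

*Step 3: marked chains occur on the spine.* Let $X$ count the marked chains in $\hat\omega$. By (b) and (12),
$$EX=\tfrac12\int w\,d\Pi\ge L/2.$$
We compute $EX^2$ by applying the Mecke formula to pairs $(\chi,\chi')$. Equal chains contribute $EX$. Chains with disjoint time spans involve independent Brownian increments, and contribute at most $(EX)^2$. For the remaining pairs, fix $\chi$, and retain only those constraints on $\chi'$ that concern times and sizes.

Suppose the chains share $m$ atoms, with $1\le m<n$. Between consecutive shared atoms, call the longest gap of $\chi'$ *dependent*. There are at most $C^n$ choices for the shared positions and the dependent gaps. The other $n-m$ gaps, called *free*, are coordinates for the times of the new atoms. The intensity of the new atoms is
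$$\prod_{\rm new}z_i\lambda(dz_i)\prod_{\rm free}d\Delta_i=\frac{\prod_{\rm free}\Delta_i}{\prod_{\rm new}z_i^\alpha}\ \prod_{\rm new}z_i^p\lambda(dz_i)\prod_{\rm free}\frac{d\Delta_i}{\Delta_i}.$$
By (a), the first ratio is at most $C^ne^{J-J_{\rm shared}}$. Here $J$ is the depth of $\chi'$ and $J_{\rm shared}$ is the depth of its subword of shared atoms. By (c), the ratio is at most $C^ne^{-\tau}$. Each remaining factor has integral at most $CL$. These pairs therefore contribute at most $(CL)^ne^{-\tau}EX$.

Suppose instead that the chains share no atom but their time spans meet. Their starting times then differ by at most $ne^{-L}$. The same calculation, with all gaps free and (b) in place of (c), bounds their contribution by $(CL)^ne^{-L}EX$.

Both bounds are $o(EX)$, because $n=O(\log L)$ and $\tau\ge L/n$. Thus $\operatorname{Var}X\le2EX$ for large $L$, and $P(X=0)\le4/L$.

*Step 4: conclusion.* By (F3),
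$$E[Z_\nu(1)1_{\mathcal A^c}]\le P(X=0)+P\big(\sup_{t\le1}|B_t|>\log L\big)\to0$$
uniformly in $\nu$. By Cauchy–Schwarz,
$$EZ_\nu(1)^{1/2}\le P(\mathcal A)^{1/2}+E[Z_\nu(1)1_{\mathcal A^c}]^{1/2}\to0.\qquad∎$$

## 6. Proofs of Theorems 1, 3 and 4

### Proof of Theorem 1

Translating $\mu$ does not change $\Lambda$. By (4), we may absorb $\beta$ into $\lambda$ and consider the cases $\Lambda<1$ and $\Lambda>1$.

*Part 1.* If $\Lambda<1$, then $h$ is finite, so $\int z^p\wedge z^qd\lambda<\infty$ for $q\in(1,p)$. Scale by $T=e^{-k}$. The Hankel norm becomes $\|H_k\|\to\Lambda$. The other hypothesis of Proposition 8 reads $\int\psi(j-k)\mu(dj)\to0$, and it holds by dominated convergence.

Hence $\|Z^a(t,x)\|_q\le2\rho(t,x)$ for small $t$, uniformly in $a$. Chapman–Kolmogorov, independence and Minkowski's inequality extend this to
$$\|Z^a(t,x)\|_q\le Ce^{Ct}\rho(t,x)\qquad\text{for all }t.$$
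So the martingales $Z^a$ and $u^a$ converge almost surely and in $L^q$. By (F5), the predictable field $u=\limsup_mu^{1/m}$ is an $L^q$-solution. Uniqueness follows from Lemma 5.

*Part 2.* Let $\Lambda>1$. By scaling, take $t=1$. We verify the hypothesis of Proposition 9 with $\mu_k=\mu$.

Suppose first that $\limsup_{x\to\infty}x\,\mu([x,2x])=\infty$. For suitable arbitrarily large $x$, take a submeasure on $[x,2x]$ of mass $8/x$, with $L=x/2$ and $A=4$. Testing on $1_{[0,x/4]}$ shows that its Hankel norm is at least $2$.

Otherwise $h(x)\le M/x$ for $x\ge1$, and $\Lambda$ is finite by Hilbert's inequality. Put $\delta=(\Lambda-1)/4$. For every $X_0\ge1$ there is a unit vector $f\ge0$, supported in $(X_0,\infty)$, with
$$\iint h(x+y)f(x)f(y)\,dx\,dy\ge1+3\delta.$$
Partition $(0,\infty)$ at the points $e^{b(i+U)}$, $i\in\mathbb Z$, where $U$ is uniform on $[0,1]$. Two points $x,y$ are separated with probability at most $|\log(x/y)|/b$. The kernel $|\log(x/y)|/(x+y)$ is bounded on $L^2$, by Schur's test with $x^{-1/2}$. So separated pairs contribute at most $CM/b$ on average. Fix $b$ with $CM/b\le\delta$.

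Some interval $[X,e^bX)$ with $X\ge e^{-b}X_0$ then supports a nonnegative unit vector whose quadratic form is at least $1+2\delta$. Put $L=2X$. Restricting $\mu$ to $[L,AL]$ lowers the kernel on this interval by at most $M/(AL)$. It therefore lowers the form by at most $Me^b/A$, which is at most $\delta$ for a fixed large $A$. The restricted measure has mass at most $M/L$. Letting $X_0\to\infty$ verifies the hypothesis with $\vartheta=1+\delta$.

Proposition 9 gives $EZ^a_\nu(1)^{1/2}\to0$ as $a\to0$. By time reversal, $u^a(1,x)$ and $\int_K|u^a(1,x)|dx$ tend to $0$ in probability. By (F2) and Cauchy–Schwarz,
$$E(Z^a/\rho)^{1/2}=E\int\sqrt{Z^a(1,x)\rho(1,x)}\,dx\le EZ^a_{\delta_0}(1)^{1/2}\to0.$$
So the nonnegative martingale $Z^a(1,x)$ tends to $0$ almost surely. By Lemma 5, an $L^1$-solution would equal $\lim u^a=0$. This contradicts $Eu(t,x)=(\rho(t)*u_0)(x)>0$.

*Part 3.* We have $\limsup_{x\to\infty}xh(x)=c_d\alpha\kappa$. Testing on $1_{[0,X]}$ gives $\|H_L\|\ge Xh(L+2X)$, so $\Lambda\ge c_d\alpha\kappa/2$.

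The kernel $1/(L+x+y)$ has norm $\pi$ for every $L\ge0$. This follows from Hilbert's inequality with its sharp constant, dilation, and monotone convergence. Hence $\Lambda\le\pi c_d\alpha\kappa$, with equality if $xh(x)$ converges. Finally, $\pi c_d\alpha=1/(dp^{d/2})$. ∎

**Remark 10 (large jumps).** Leave the jumps $z\ge1$ uncompensated. Then $Z^a$ is finite exactly when $\int_{z\ge1}(\log z)^{d/2}d\lambda<\infty$ [BL, Propositions 2.5 and 2.6]. Under this condition alone, the threshold for $Z^a$ is still $\beta_c$.

Indeed, condition on the large atoms. Then $Z^a$ is a sum, over their chains, of products of independent small-jump kernels. The conditional means of the terms are summable and do not depend on $a$. By Theorem 1, the sum converges in conditional $L^1$ if $\beta<\beta_c$, and tends to $0$ in probability if $\beta>\beta_c$.

### Two operator norms

On $L^2(0,N)$,
$$\|1_{x+y\le N}\|=\frac{2N}\pi,\qquad\|(N-x-y)_+\|=\frac{N^2}{\zeta^2}.\tag{13}$$
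To check this, take $N=1$. The first operator has the positive eigenfunction $\cos(\pi x/2)$, with eigenvalue $2/\pi$. The square of the second is the inverse of $f\mapsto f''''$ with boundary conditions $f(1)=f'(1)=f''(0)=f'''(0)=0$. This is the cantilever problem, whose least eigenvalue is $\zeta^4$.

### Proof of Theorem 3

After truncation and the scaling (4), $\mu$ has density $\beta^pc_d/\alpha$ on $(-\infty,N]$, where $N\sim\alpha\log(1/a)$. By (13),
$$\|H_0\|=\frac{\beta^pc_dN^2}{\alpha\zeta^2}\longrightarrow\frac b{b_c}.\tag{14}$$
Also $\int\psi\,d\mu=O(\beta^pN)\to0$ for each $\varepsilon>0$.

If $b<b_c$, apply Proposition 8 and integrate in $x$. If $b>b_c$, restrict $\mu$ to $[\delta N,N]$ and take $L=\delta N$. The resulting norm tends to $(1-\delta)^2b/b_c$, which exceeds $1$ for small $\delta$. Proposition 9 then applies. ∎

### Proof of Theorem 4

By Chapman–Kolmogorov and Jensen's inequality, $t\mapsto EZ^a_{\delta_0}(t)^q$ is submultiplicative for $q>1$ and supermultiplicative for $q<1$. These properties pass to the limit $a\to0$, so $\gamma_\beta$ exists. It is convex, vanishes at $1$, and is nonpositive on $(0,1)$. For fixed $q'\in(q\vee1,p)$, convexity gives
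$$C^{-1}|\gamma_\beta(\tfrac12)|\le|\gamma_\beta(q)|\le C\gamma_\beta(q').\tag{15}$$

Scale by a time $T=T(\beta)$ and let $\beta\to0$. If Proposition 8 applies, submultiplicativity gives $\gamma_\beta(q')\le1/T$ for small $\beta$.

Suppose instead that Proposition 9 applies. Partition the scaled space into unit cubes $Q_y$, $y\in\mathbb Z^d$. For small $a$, put
$$e_y=\sup_\nu E\Big(\iint_{x\in Q_y}\nu(dx')Z^a(0,x';1,x)\,dx\Big)^{1/2},$$
where $\nu$ ranges over probability measures on $Q_0$. Each $e_y$ tends to $0$. By Jensen's inequality, $e_y\le Ce^{-|y|^2/C}$. Hence $\sum_ye_y\le e^{-1}$ for small $\beta$.

Decompose $Z^a_{\delta_0}(n)$ according to the cubes occupied at integer times. Subadditivity of the square root and successive conditioning give
$$EZ^a_{\delta_0}(n)^{1/2}\le\Big(\sum_ye_y\Big)^n\le e^{-n}.$$
Thus $|\gamma_\beta(\frac12)|\ge1/T$. It remains to determine for which $T$ each proposition applies.

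*Part 1.* Take $\log T=b\beta^{-p}$ and $N=\log T-\alpha\log\beta$. Since $\beta_c>0$ and $m_p<\infty$, we have $h(x)\le M/(1+x)$ for $x\ge0$. Therefore
$$h(x-N)\le c_dm_p1_{x\le N}+\frac{M\,1_{N<x\le2N}}{1+x-N}+\frac{2M}x\qquad(x>0).$$
The last two terms have Hankel norms $O(\log N)$ and $O(1)$. By (13), the scaled operator $H_0$ has norm at most $b/b_*+o(1)$, where
$$b_*=\frac\pi{2c_dm_p}=\frac{\pi^2p^{d/2}}{m_p}.$$
The scaled measure has total mass $\beta^pc_dm_p\to0$. So Proposition 8 applies when $b<b_*$.

When $b>b_*$, restrict the scaled measure to $[\delta N,2N]$ and take $L=\delta N$. The kernel is then at least $\beta^p(c_dm_p-o(1))1_{x+y\le(1-2\delta)N}$. So Proposition 9 applies for small $\delta$. Letting $b\to b_*$ from both sides and using (15) proves part 1.

*Part 2.* Here $\beta_c=\infty$. Take $\log T=b\beta^{-p/2}$. The scaled measure is the one in the proof of Theorem 3, with $N\sim\log T$. By the formula for $\|H_0\|$ in (14), the dividing value of $b$ is $\zeta\sqrt{\alpha/c_d}=2\zeta(\pi p^{d/2}/d)^{1/2}$. ∎

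## 7. Proof of Theorem 2

Write $\mathcal If(t,x)=\int_0^t\int\rho(t-s,x-y)f(s,y)\,\xi(ds,dy)$. We compare Picard iterates with the chaos terms of the linear equation.

*Step 1: decoupling.* Let $\omega'$ be an independent copy of $\omega$. For predictable $g\ge0$,
$$E\Big(\int g\,d\omega\Big)^{q/2}\asymp E\Big(\int g\,d\omega'\Big)^{q/2}.\tag{16}$$
This is a standard comparison of tangent processes [H]. We recall the proof. By monotone convergence, we may assume $g$ is bounded and supported on a set of finite intensity. Let $A,A'$ be the two increasing processes, and let $\tau$ be the first time $A'$ reaches a level $c$. Their jump measures have the same compensator, so
$$E(A_\infty\wedge c)\le cP(\tau<\infty)+E\sum_{s\le\tau}(\Delta A'_s\wedge c)\le3E(A'_\infty\wedge c).$$
Integrate against $c^{q/2-2}dc$, and exchange the roles of $A$ and $A'$.

For a countably supported measure $\nu$ on space-time, define
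$$\mathcal T_{\omega'}\nu=\sum_{(s,y,z)\in\omega'}z^2\Big(\int\rho(t-s,x-y)^2\nu(dt,dx)\Big)\delta_{(s,y)}.$$
The BDG and Doob inequalities in the Hilbert space $L^2(\nu)$, together with (16), give
$$E\|\mathcal If\|_{L^2(\nu)}^q\asymp E\|f\|_{L^2(\mathcal T_{\omega'}\nu)}^q,\tag{17}$$
with constants depending only on $q$.

Take independent copies $\omega_1,\omega_2,\dots$. Let $D_n(t)$ be the $L^q$ norm of the square root of the total mass of $\mathcal T_{\omega_n}\cdots\mathcal T_{\omega_1}\delta_{(t,x)}$. It is independent of $x$, nondecreasing in $t$, and unchanged when all jumps are replaced by their absolute values.

Iterating (17) gives two bounds. First, if $|w_0|\le1$ and $w_{m+1}=\mathcal If_m$ with $|f_m|\le K|w_m|$, then
$$\|w_n(t,x)\|_q\le(CK)^nD_n(t).\tag{18}$$
All these integrals exist when the $D_n$ are finite. Second, for the truncated noise,
$$\|\mathcal I_a^n1(t,x)\|_q\ge C^{-n}D_n^a(t),\qquad D_n^a\uparrow D_n\ \text{ as }a\downarrow0.\tag{19}$$

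*Step 2: chaos projections.* The projection $\mathcal J_n$ onto the $n$th Poisson chaos has norm at most $C^n$ on $L^q$. We use an argument of Pisier [P].

The Ornstein–Uhlenbeck semigroup $P_r=\sum e^{-nr}\mathcal J_n$ is symmetric and Markovian, by Mehler's formula [LP, Chapter 20]. By Stein's theorem [St, Chapter III], it extends to a bounded analytic family on $L^q$ in a sector around the positive axis. Choose $b$ such that $b+i[-\pi,\pi]$ lies in that sector. Then
$$\mathcal J_n=\frac{e^{nb}}{2\pi}\int_{-\pi}^\pi e^{in\varphi}P_{b+i\varphi}\,d\varphi,$$
which proves the claim.

*Step 3: the equivalence.* Consider three statements:

- **(i)** An $L^q$-solution exists for every Lipschitz $\sigma$ and bounded $u_0$.
- **(ii)** An $L^q$-solution exists for $\sigma(u)=\beta u$ and $u_0\equiv1$, for every $\beta>0$.
- **(iii)** $D_n(t)$ is finite and $D_n(t)^{1/n}\to0$, for every $t$.

Clearly (i) implies (ii).

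Assume (ii). For the truncated noise, $u^a=\sum_n\beta^n\mathcal I_a^n1$ converges in $L^q$, and its $n$th term lies in the $L^q$-closure of the $n$th chaos. Both facts follow by iterating
$$E\Big|\int g\,d\tilde\omega\Big|^q\le CE\int|g|^q\,ds\,dy\,d\lambda,$$
since $\int_{|z|\ge a}|z|^qd\lambda<\infty$ and $\int\rho(t,x)^qdx=Ct^{-(q-1)/\alpha}$ is integrable at $t=0$. Step 2 and Lemma 5 give
$$\beta^n\|\mathcal I_a^n1(t,x)\|_q\le C^n\|u^a(t,x)\|_q\le C^n\|u(t,x)\|_q.$$
Since $\beta$ is arbitrary, (19) yields (iii).

Assume (iii). By (18), the successive differences of the Picard iterates of (1) are summable in $L^q$, uniformly on $[0,T]\times\mathbb R^d$. By (F5), their limit is an $L^q$-solution. This proves (i).

So the three statements are equivalent. Neither (iii) nor $\kappa$ depends on the signs of the jumps, so we may take the jumps positive. By Theorem 1, (ii) then holds exactly when $\beta_c=\infty$, that is, exactly when $\kappa=0$. ∎
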